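\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Isoresonant surfaces with cusps and the spectral gap]
{Isoresonant conformal surfaces with cusps: compactness from the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C. L. Aldana: on a surface with cusps, the metrics
that have a given resonance set and differ by conformal factors supported in a fixed compact
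set form a compact set in the $C^{\infty}$-topology. The proof uses no regularized
determinant and no earlier compactness theorem for metrics. Because the conformal factor
vanishes on the cusps, the spectral gap gives a Poincar\'e inequality for it, and one
integration by parts bounds its Dirichlet energy. One interpolation inequality then bounds
all the higher derivatives. No hypothesis on the Euler characteristic is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the inverse resonance problem for surfaces of finite area with hyperbolic
cusps. We let the metric vary conformally over a fixed compact set and ask how much freedom is
left once the resonances are prescribed.

Questions of this kind were made popular by M. Kac \cite{Kac}. The spectrum does not determine
the metric in general, but it can confine the metric to a compact set. R. Melrose \cite{Melrose}
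used the heat invariants to control the boundary curvature of isospectral planar domains.
B. Osgood, R. Phillips and P. Sarnak (OPS) \cite{OPS} added the determinant of the Laplacian and
obtained $C^\infty$-compactness, modulo isometries, on closed surfaces. Determinants are also the
main tool in the non-compact results of A. Hassell and S. Zelditch \cite{HZ} on exterior domains,
and of D. Borthwick, C. Judge and P. Perry \cite{BJP,BP} on surfaces with funnels.

For surfaces with cusps the scattering theory is due to W. M\"uller \cite{Mu1,Mu2}, and the
compactness theorem to C. L. Aldana \cite{Al1}. We prove it in the following form.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} \textit{Let $(M,g)$ be a surface with cusps, let
$K\subset M$ be compact, and put
$[g]_K=\{e^{2\varphi}g : \varphi\in C^\infty(M),\ \supp\varphi\subset K\}$.
Every sequence of isoresonant metrics in $[g]_K$ has a subsequence that converges in
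$C^\infty$ to a metric in $[g]_K$ with the same resonance set.}
\medskip

In \cite{Al1} it is assumed that $\chi(M)<0$, and the proof produces the convergent subsequence.
We do not need that assumption, and we also check that the limit has the same resonances.
The second part of \cite{Al1}, on moduli space, is independent of this theorem and is not
discussed here.

The proof in \cite{Al1} studies the Dirichlet-to-Neumann operator of a horocycle and derives a
splitting formula for the relative determinant. This transfers the problem to a closed surface,
where the estimates of OPS, based on Polyakov's formula, apply. P. Albin, Aldana and F. Rochon
\cite{AAR} later proved a more general theorem, modulo diffeomorphisms. They make the transfer by
conformal surgery, and again conclude with \cite{OPS} or \cite{BP}. One could instead use a
Polyakov formula on the open surface itself, as in \cite{BJP,Al2}, but this still requires
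constructing the determinant and computing its variation.

We replace all of this by the following observation. The resonance set fixes the area, the
$L^2$-norm of the curvature $\kappa_h$ of $h=e^{2\varphi}g$, and the gap between $0$ and the rest
of the spectrum. Since $\varphi$ vanishes on a set of fixed area, the gap gives
$\|\varphi\|_{L^2(h)}\le C\|d\varphi\|_{L^2}$ with $C$ independent of $h$. The curvature equation
now yields
\[
\|d\varphi\|_{L^2}^2=\int\varphi\,\kappa_h\,dA_h-\int\varphi\,\kappa_g\,dA_g\le C'\|d\varphi\|_{L^2}.
\]
This is the bound for which the determinant was needed. The higher Sobolev norms are then bounded
by an argument that is the same for every order and does not use the bounds of lower order one
after another. Apart from textbook analysis, we quote only two formulas of M\"uller and the
leading term of the heat invariants. These are stated in Section \ref{sec:prelim}, and the earlier
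proof depends on them as well.

Several of the ideas have earlier sources. Controlling a conformal factor by the first eigenvalue
and an integral of the curvature goes back to R. Brooks, Perry and P. Yang \cite{BPY} and to
S.-Y. A. Chang and Yang \cite{CY}. The appendix of \cite{CY} treats closed surfaces and is the
closest precedent for Lemma \ref{lem:low}; see also \cite{Gursky,Chen,Matthiesen}. In that circle
of ideas one must rule out concentration of volume, whereas here the fixed cusps allow the direct
estimate above. Reading Sobolev bounds off the leading terms of the heat invariants is the method
of \cite{Melrose,OPS,Gilkey}. Closing up the cusps, and passing from resonances to heat invariants
through M\"uller's formulas, are taken from \cite{Al1}. The expansion in Proposition
\ref{prop:theta} is known (compare \cite{Mu1,Al1,Al2}); we derive it from the maximum principle
in place of a parametrix.

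\section{Surfaces with cusps, resonances, and heat invariants}
\label{sec:prelim}

A surface with cusps is a connected Riemannian surface $(M,g)$ obtained from a compact surface
with boundary by attaching $m\ge1$ ends
\[
[\alpha_i,\infty)\times \R/\Z\ni(y,x),\qquad g=y^{-2}(dy^2+dx^2),\qquad \alpha_i>0 .
\]
For $b>\max_i\alpha_i$ we write $Z_b=\{y\ge b\}$ and $\Sigma_b=\{y=b\}$, taking the union over all
the ends, and $M_b=M\setminus\{y>b\}$. The set $Z_b$ has finite area. Throughout, $K$ is a fixed
compact set and $\beta$ is chosen with $K\cap Z_\beta=\emptyset$. Convergence in $[g]_K$ means
uniform convergence of the functions $\varphi$ with all their derivatives.

Laplacians are non-negative. If $h=e^{2\varphi}g$, then $\Delta_h=e^{-2\varphi}\Delta_g$, the
Dirichlet integrals of $g$ and $h$ agree, and the Gauss curvatures are related by
\begin{equation}\label{eq:gauss}
\Delta_g\varphi=\kappa_h e^{2\varphi}-\kappa_g .
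\end{equation}

\subsection{Resonances}
We recall what we need from \cite{Mu1,Mu2}. For $h\in[g]_K$, the spectrum of $\Delta_h$ is the
union of $[\frac14,\infty)$ and a finite or infinite discrete sequence of eigenvalues
$0=\lambda_0<\lambda_1\le\cdots$. The \emph{spectral gap} $\Lambda_h>0$ is the smallest non-zero
point of the spectrum. Thus $\Lambda_h$ is the first eigenvalue in $(0,\frac14)$ if there is one,
and is $\frac14$ otherwise. The $m\times m$ scattering matrix $C_h(s)$ is meromorphic in $s\in\C$.
The function $\Phi_h(s)=\det C_h(s)$ has modulus one on the line $\Re s=\frac12$ and satisfies
$\Phi_h(s)\Phi_h(1-s)=1$.

For $\eta\in\C$, let $d_h(\eta)$ be the dimension of the $L^2$-kernel of $\Delta_h-\eta(1-\eta)$.
Let $n_h(\eta)$ be the order of the pole of $\Phi_h$ at $\eta$, taken negative at a zero and equal
to $0$ at all other points.

\begin{definition}[\cite{Mu2}]\label{def:res}
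The resonance set of $h$ contains each $\eta\in\C$ with the multiplicity $\mu_h(\eta)\geq 0$ given by
\[
\mu_h(\eta)=\begin{cases}
d_h(\eta), & \Re\eta\ge\frac12,\ \eta\ne\frac12,\\
d_h(\eta)+n_h(\eta), & \Re\eta<\frac12,\\
2d_h(\frac12)+\frac12\bigl(\tr C_h(\frac12)+m\bigr), & \eta=\frac12 .
\end{cases}
\]
Two metrics $h_1,h_2$ are isoresonant if $\mu_{h_1}=\mu_{h_2}$.
\end{definition}

In particular, isoresonant metrics have the same spectral gap. It is convenient to introduce the
measure
\[
\nu_h=\sum_k\delta_{\lambda_k}+\tfrac14\bigl(\tr C_h(\tfrac12)+m\bigr)\delta_{1/4}.
\]
Its mass at $\frac14$ is $\frac12\mu_h(\frac12)$, and its mass at any other point $\eta(1-\eta)$,
$\Re\eta\ge\frac12$, is $\mu_h(\eta)$. Moreover $n_h(\eta)=\mu_h(\eta)-\mu_h(1-\eta)$ for
$\Re\eta<\frac12$, while $n_h(1-\eta)=-n_h(\eta)$ everywhere and $n_h=0$ on $\Re\eta=\frac12$.
Hence
\begin{equation}\label{eq:data}
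\mu_{h_1}=\mu_{h_2}\quad\Longleftrightarrow\quad \nu_{h_1}=\nu_{h_2}\ \text{ and }\ n_{h_1}=n_{h_2}.
\end{equation}

The first formula we quote is the factorization \cite[Theorem 3.31]{Mu2}
\begin{equation}\label{eq:product}
\Phi_h(s)=\Phi_h(\tfrac12)\,q_h^{\,s-1/2}\prod_\rho\frac{s-1+\bar\rho}{s-\rho},
\end{equation}
where $q_h>0$ is a constant and $\rho$ runs through the poles of $\Phi_h$ with multiplicity.
The second is the trace formula \cite[(2.2)]{Mu2}. Let $p_h(t,z,z')$ be the heat kernel of $h$. Let
$p_0(t,z)$ be the diagonal of the Dirichlet heat kernel of $-y^2\partial_y^2$ on $[\beta,\infty)$,
regarded as a function on $Z_\beta$ and extended by zero. Then for $t>0$
\begin{multline}\label{eq:trace}
\int_M\bigl(p_h(t,z,z)-p_0(t,z)\bigr)\,dA_h\\
=\int e^{-t\lambda}\,d\nu_h(\lambda)
-\frac1{4\pi}\int_\R e^{-t(1/4+r^2)}\,\frac{\Phi_h'}{\Phi_h}(\tfrac12+ir)\,dr+F(t).
\end{multline}
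The integrals converge absolutely, and $F(t)$ is an explicit function depending only on $m$ and
$\beta$. (A misprint in \cite{Mu2}, pointed out in \cite{Al1}, affects only $F$, which will cancel.)

\subsection{Heat invariants}
We use the following standard properties of the heat kernel; see \cite{Chavel,Grigoryan}. It is
symmetric and non-negative, and $\int_Mp_h(t,z,z')\,dA_h(z')\le1$. Extended by zero to $t\le0$, it
is smooth on
\[
\Omega=(\R\times M\times M)\setminus\{t=0,\ z=z'\}.
\]
As $t\to0^+$ one has $p_h(t,z,z)\sim\sum_{j\ge0}u_j(h)(z)\,t^{j-1}$ uniformly on compact sets,
where $u_j(h)$ is a universal polynomial in the curvature and its covariant derivatives.

Fix a closed connected Riemannian surface $(X,\wt g)$ that contains $(M_{\beta+1},g)$
isometrically; for instance, cap off the boundary circles and extend the metric in any way. A
function $\varphi$ supported in $K$ is also a function on $X$. For $h=e^{2\varphi}g$ we put
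$\wt h=e^{2\varphi}\wt g$ and $a_j(\wt h)=\int_Xu_j(\wt h)\,dA_{\wt h}$. Then
$a_0(\wt h)=\area(X,\wt h)/4\pi$, and for $j\ge2$
\begin{equation}\label{eq:leading}
a_j(\wt h)=\int_X\Bigl(c_j\,\bigl|\nabla_{\wt h}^{j-2}\kappa_{\wt h}\bigr|_{\wt h}^2
+P_j(\wt h)\Bigr)dA_{\wt h},
\qquad c_j=\frac{(-1)^j\,j(j-1)\,j!}{2\pi\,(2j+1)!}\neq0 .
\end{equation}
Here $P_2=0$. For $j\ge3$, $P_j$ is a universal linear combination of complete contractions of
tensors $\nabla^{k_1}\kappa\otimes\dots\otimes\nabla^{k_r}\kappa$ with $k_i\le j-3$ and
$\sum_i(k_i+2)=2j$. The cases $j=0,2$ are in \cite{MS}. The others are the two-dimensional case of
the leading term formula of \cite{Gilkey,BGO}, which is restated in \cite[Theorem 1.8]{BGK}.

\subsection{Sobolev spaces}
All Sobolev norms are taken on the fixed closed surface $(X,\wt g)$. We use the following facts;
see \cite{Taylor}.
\begin{enumerate}
\item[(S1)] For functions and tensors, $H^{1-2/p}\subset L^p$ when $2\le p<\infty$, and
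$H^{3/2}\subset C^0$. By duality, $L^{4/3}\subset H^{-1/2}$.
\item[(S2)] If $s=(1-\theta)s_0+\theta s_1$ with $0\le\theta\le1$, then
$\|f\|_{H^s}\le C\|f\|_{H^{s_0}}^{1-\theta}\|f\|_{H^{s_1}}^{\theta}$.
\item[(S3)] Elliptic estimates: $\|f\|_{H^{3/2}}\le C(\|\Delta f\|_{H^{-1/2}}+\|f\|_{L^2})$, and
$\|f\|_{H^j}\le C(\|\nabla^{j-2}\Delta f\|_{L^2}+\|f\|_{L^2})$ for integers $j\ge2$.
\item[(S4)] Trudinger's inequality \cite{Trudinger}: $\|e^{f}\|_{L^4}$ is bounded when $f$ ranges
over a bounded subset of $H^1$.
\end{enumerate}

\section{Relative heat trace}
\label{sec:trace}

For $h_1,h_2\in[g]_K$ and $t>0$ we consider
\[
\Theta(t;h_1,h_2)=\int_M\bigl(p_{h_1}(t,z,z)\,dA_{h_1}-p_{h_2}(t,z,z)\,dA_{h_2}\bigr).
\]
In this section we show that $\Theta$ vanishes exactly for isoresonant pairs, and that it carries
the differences of the heat invariants.

\subsection{Estimate in the cusps}
The contribution of the cusps to $\Theta$ is controlled by the values of the heat kernels on two
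disjoint compact sets.

\begin{lemma}\label{lem:cusp}
Let $w=p_{h_1}-p_{h_2}$. For $t>0$ and $z\in Z_{\beta+1}$,
\[
|w(t,z,z)|\le\varepsilon(t):=\max_{[0,t]\times\Sigma_\beta\times\Sigma_{\beta+1}}|w| .
\]
\end{lemma}

\begin{proof}
Let $b\ge\beta$, let $f$ be smooth with compact support in the interior of $Z_b$, and put
$v=e^{-t\Delta_{h_1}}f-e^{-t\Delta_{h_2}}f$. On $Z_b$, where the two metrics agree, $v$ is a bounded
solution of the heat equation with zero initial data. Since $\Delta\log y=1$, the functions
$\pm v-\delta\log(y/b)$ with $\delta>0$ are subsolutions, and they tend to $-\infty$ as
$y\to\infty$. The maximum principle, followed by $\delta\to0$, gives
$|v(t,z)|\le\max_{[0,t]\times\Sigma_b}|v|$ on $Z_b$. Now let $f$ concentrate at an interior point
$z'$ of $Z_b$. As $w$ is continuous on $\Omega$, we obtain
\begin{equation}\label{eq:max}
|w(t,z,z')|\le\max_{[0,t]\times\Sigma_b}|w(\cdot,\cdot,z')|,\qquad z\in Z_b .
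\end{equation}

Let $z$ be an interior point of $Z_{\beta+1}$. By \eqref{eq:max} with $b=\beta+1$, there are
$\tau\in[0,t]$ and $\zeta\in\Sigma_{\beta+1}$ with $|w(t,z,z)|\le|w(\tau,\zeta,z)|=|w(\tau,z,\zeta)|$.
By \eqref{eq:max} with $b=\beta$ and $z'=\zeta$, the last quantity is at most $\varepsilon(t)$.
Boundary points follow by continuity.
\end{proof}

So the integral defining $\Theta$ converges absolutely, and its part over $Z_{\beta+1}$ is at most
$\area(Z_{\beta+1})\,\varepsilon(t)$ in absolute value.

\begin{proposition}\label{prop:theta}
{\rm (a)} As $t\to0^+$,
\[
\Theta(t;h_1,h_2)\sim\sum_{j\ge0}\bigl(a_j(\wt h_1)-a_j(\wt h_2)\bigr)\,t^{j-1}.
\]
{\rm (b)} If $h_n\to h$ in $[g]_K$, then $\Theta(t;h,h_n)\to0$ for every $t>0$.
\end{proposition}

\begin{proof}
(a) The function $w$ is smooth on $\Omega$ and vanishes for $t\le0$, so $\varepsilon(t)=O(t^N)$ for
every $N$. On $M_{\beta+1}$ we insert the local expansion. The density
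$u_j(h_1)dA_{h_1}-u_j(h_2)dA_{h_2}$ is supported in $K$, so its integral is
$a_j(\wt h_1)-a_j(\wt h_2)$.

(b) By Lemma \ref{lem:cusp}, it is enough to know that $p_{h_n}\to p_h$ locally uniformly on
$\Omega$. The kernels $p_{h_n}$ are locally bounded in $L^1$. On $\Omega$ they solve the parabolic
equations $(2\partial_t+\Delta_{h_n,z}+\Delta_{h_n,z'})p=0$, whose coefficients converge in
$C^\infty$. By interior parabolic estimates they are precompact in $C^\infty(\Omega)$. To identify
the limit, write $\Delta_{h_n}-\Delta_h=V_n\Delta_h$, where $V_n\to0$ uniformly. The $L^2$-norms of
all these metrics are uniformly equivalent, so Duhamel's formula gives
\[
\|e^{-t\Delta_{h_n}}f-e^{-t\Delta_h}f\|_{L^2}\le Ct\,\|V_n\|_{L^\infty}\|\Delta_hf\|_{L^2}
\longrightarrow0,\qquad f\in C_c^\infty(M).
\]
Hence $p_h$ is the only limit point.
\end{proof}

\subsection{Relative heat trace and resonances}
Subtracting two copies of \eqref{eq:trace}, we get
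\begin{equation}\label{eq:diff}
\Theta(t;h_1,h_2)=\int e^{-t\lambda}\,d(\nu_{h_1}-\nu_{h_2})
-\frac1{4\pi}\int_\R e^{-t(1/4+r^2)}\,G(\tfrac12+ir)\,dr,
\end{equation}
where $G$ is the logarithmic derivative of $\Phi_{h_1}/\Phi_{h_2}$.

\begin{proposition}\label{prop:iso}
Two metrics $h_1,h_2\in[g]_K$ are isoresonant if and only if $\Theta(t;h_1,h_2)=0$ for all $t>0$.
In that case $a_j(\wt h_1)=a_j(\wt h_2)$ for every $j\ge0$.
\end{proposition}

\begin{proof}
Suppose that the metrics are isoresonant. By \eqref{eq:data} and \eqref{eq:product}, we have
$\nu_{h_1}=\nu_{h_2}$ and $G$ is constant. Then \eqref{eq:diff} gives
$\Theta=c\,t^{-1/2}e^{-t/4}$ for some constant $c$. The expansion in Proposition
\ref{prop:theta}(a) contains only integer powers of $t$, so $c=0$. Thus $\Theta$ vanishes, and so
does every coefficient of its expansion.

Conversely, suppose that $\Theta=0$. The right side of \eqref{eq:diff} is the Laplace transform of
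the sum of an atomic measure and an absolutely continuous one, so both measures vanish. Hence
$\nu_{h_1}=\nu_{h_2}$, and the even part of $r\mapsto G(\frac12+ir)$ is zero. The functional
equation gives $G(s)=G(1-s)$, so $G$ vanishes on the line $\Re s=\frac12$, and therefore everywhere.
Thus $n_{h_1}=n_{h_2}$, and \eqref{eq:data} applies.
\end{proof}

\section{Compactness}
\label{sec:compact}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a surface with cusps and let $K\subset M$ be compact. Every sequence of isoresonant
metrics in $[g]_K$ has a subsequence that converges in $C^\infty$ to a metric in $[g]_K$ with the
same resonance set. In other words, each isoresonance class in $[g]_K$ is compact in the
$C^\infty$-topology.
\end{theorem}

The proof rests on two a priori estimates, which we establish immediately after it.

\begin{proof}
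Since $[h]_K=[g]_K$ for every $h\in[g]_K$, we may assume that $g$ belongs to the isoresonance class
in question. Let
\[
\I=\{\varphi\in C^\infty(M):\ \supp\varphi\subset K,\ e^{2\varphi}g\text{ is isoresonant to }g\}.
\]
For $\varphi\in\I$ and $h=e^{2\varphi}g$, Definition \ref{def:res} and Proposition \ref{prop:iso} give
\begin{equation}\label{eq:invariants}
\Lambda_h=\Lambda_g,\qquad a_j(\wt h)=a_j(\wt g)\quad\text{for all }j\ge0 .
\end{equation}
In Lemmas \ref{lem:low} and \ref{lem:high} we deduce from \eqref{eq:invariants} that $\I$ is bounded
in $H^j(X)$ for every $j$. By the theorems of Sobolev and Rellich and a diagonal argument, any
sequence in $\I$ has a subsequence $\varphi_n$ that converges in $C^\infty(X)$. The limit $\varphi$
is supported in $K$, so $h_n=e^{2\varphi_n}g$ converges in $[g]_K$ to $h=e^{2\varphi}g$.

Finally, by Propositions \ref{prop:iso} and \ref{prop:theta}(b),
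\[
\Theta(t;h,g)=\Theta(t;h,h_n)+\Theta(t;h_n,g)=\Theta(t;h,h_n)\longrightarrow0 .
\]
Hence $\Theta(t;h,g)=0$ for all $t>0$, and $h$ is isoresonant to $g$ by Proposition \ref{prop:iso}.
\end{proof}

\begin{lemma}\label{lem:low}
The set $\I$ is bounded in $H^{3/2}(X)$, and hence in $C^0(X)$.
\end{lemma}

\begin{proof}
Let $\varphi\in\I$ and $h=e^{2\varphi}g$. The metrics $h$ and $\wt h$ agree on $M_{\beta+1}$ and do
not depend on $\varphi$ elsewhere. So by \eqref{eq:invariants} with $j=0,2$, the three numbers
\[
A=\area(M,h),\qquad B=\|\kappa_h\|_{L^2(M,h)},\qquad \Lambda=\Lambda_h
\]
are the same for all $\varphi\in\I$, including $\varphi=0$. Put $A_0=\area(Z_\beta)>0$ and
$D=\int_M|d\varphi|_g^2\,dA_g=\int_M|d\varphi|_h^2\,dA_h$.

As $\varphi$ vanishes on $Z_\beta$, the Cauchy--Schwarz inequality gives
$(\int\varphi\,dA_h)^2\le(A-A_0)\|\varphi\|_{L^2(h)}^2$. The kernel of $\Delta_h$ consists of the
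constants, so the spectral theorem yields
\begin{equation}\label{eq:poincare}
D\ge\Lambda\Bigl(\|\varphi\|^2_{L^2(h)}-\frac1A\Bigl(\int_M\varphi\,dA_h\Bigr)^2\Bigr)
\ge\frac{\Lambda A_0}{A}\,\|\varphi\|^2_{L^2(h)} .
\end{equation}
The same inequality holds with $L^2(g)$ in place of $L^2(h)$. We multiply \eqref{eq:gauss} by
$\varphi$ and integrate against $dA_g$:
\[
D=\int_M\varphi\,\kappa_h\,dA_h-\int_M\varphi\,\kappa_g\,dA_g
\le B\bigl(\|\varphi\|_{L^2(h)}+\|\varphi\|_{L^2(g)}\bigr)
\le2B\sqrt{\frac{AD}{\Lambda A_0}} .
\]
Therefore $D\le4AB^2/(\Lambda A_0)$. Together with \eqref{eq:poincare} for $g$, this bounds $\I$ in
$H^1(X)$.

Now we work on $(X,\wt g)$. By (S4), $\|e^\varphi\|_{L^4}$ is bounded, and
$\|\kappa_{\wt h}e^\varphi\|_{L^2}^2=60\pi\,a_2(\wt h)$ is constant. By H\"older's inequality,
\[
\Delta_{\wt g}\varphi=(\kappa_{\wt h}e^{\varphi})\,e^{\varphi}-\kappa_{\wt g}
\]
is bounded in $L^{4/3}$. The lemma follows from (S1) and (S3).
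\end{proof}

\begin{lemma}\label{lem:high}
For every $j\ge2$, the set $\I$ is bounded in $H^j(X)$.
\end{lemma}

\begin{proof}
We work on $X$ and drop the tildes. The symbols $\nabla$, $\Delta$, $|\cdot|$ refer to $g$, and $C$
denotes constants that may depend on $j$ but not on $\varphi\in\I$. By Lemma \ref{lem:low},
$|\varphi|\le C$. Thus the pointwise norms and the area elements of $g$ and $h=e^{2\varphi}g$ are
uniformly comparable.

The connections of $h$ and $g$ differ by a tensor that is linear in $d\varphi$. Starting from
$\kappa_h=e^{-2\varphi}(\Delta\varphi+\kappa_g)$ and differentiating $k$ times, we find
\begin{equation}\label{eq:dk}
\nabla_h^k\kappa_h=e^{-2\varphi}\bigl(\nabla^k\Delta\varphi+R_k\bigr).
\end{equation}
Here $R_k$ is a finite sum of contractions of tensors
$T\otimes\nabla^{l_1}\varphi\otimes\dots\otimes\nabla^{l_r}\varphi$, with $T$ smooth and depending
only on $g$, and with
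\[
r\ge0,\qquad 1\le l_i\le k+1,\qquad l_1+\dots+l_r\le k+2 .
\]
Indeed, $R_0=\kappa_g$, and $R_{k+1}-\nabla R_k$ is bilinear in $d\varphi$ and
$\nabla^k\Delta\varphi+R_k$.

All the lower order terms can be estimated by the single function
\[
W=1+\sum_{l=1}^{j-1}|\nabla^l\varphi|^{1/l}.
\]
Since $W\ge1$ and $|\nabla^l\varphi|\le W^l$ for $1\le l\le j-1$, we have $|R_k|\le CW^{k+2}$ for
$k\le j-2$. By \eqref{eq:dk}, also $|\nabla_h^k\kappa_h|\le CW^{k+2}$ for $k\le j-3$, and hence
$|P_j(h)|\le CW^{2j}$. As $a_j(h)$ is fixed and $c_j\ne0$, formula \eqref{eq:leading} gives
$\|\nabla_h^{j-2}\kappa_h\|_{L^2}^2\le C\int_X W^{2j}\,dA_g$. Using \eqref{eq:dk} with $k=j-2$, and
then (S3), we conclude that
\begin{equation}\label{eq:energy}
\|\varphi\|_{H^j}^2\le C\int_XW^{2j}\,dA_g
\le C+C\sum_{l=1}^{j-1}\|\nabla^l\varphi\|_{L^{2j/l}}^{2j/l}.
\end{equation}

Fix $1\le l\le j-1$ and put $s=l+1-l/j$, so that $\frac32\le s\le j$. Write
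$s=\frac32(1-\theta_l)+j\theta_l$. By (S1), (S2) and Lemma \ref{lem:low},
\[
\|\nabla^l\varphi\|_{L^{2j/l}}\le C\|\varphi\|_{H^s}
\le C\|\varphi\|_{H^{3/2}}^{1-\theta_l}\|\varphi\|_{H^j}^{\theta_l}
\le C\|\varphi\|_{H^j}^{\theta_l}.
\]
Moreover $\theta_l<l/j$, because
\[
\tfrac32\bigl(1-\tfrac lj\bigr)+j\cdot\tfrac lj-s=\tfrac12\bigl(1-\tfrac lj\bigr)>0 .
\]
Thus \eqref{eq:energy} becomes $\|\varphi\|_{H^j}^2\le C+C\|\varphi\|_{H^j}^{\gamma}$ with
$\gamma=\max_l 2j\theta_l/l<2$. This bounds $\|\varphi\|_{H^j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} P. Albin, C. L. Aldana and F. Rochon, \emph{Compactness of relatively isospectral
sets of surfaces via conformal surgeries}, J. Geom. Anal. 25 (2015); arXiv:1206.6077.

\bibitem{Al1} C. L. Aldana, \emph{Isoresonant conformal surfaces with cusps and boundedness of the
relative determinant}, Comm. Anal. Geom. 18 (2010); arXiv:1005.3397.

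\bibitem{Al2} C. L. Aldana, \emph{Asymptotics of relative heat traces and determinants on open
surfaces of finite area}, Ann. Global Anal. Geom. 44 (2013); arXiv:1001.2033.

\bibitem{BGK} M. van den Berg, P. Gilkey and K. Kirsten, \emph{Growth of heat trace and heat
content asymptotic coefficients}, arXiv:1105.1762.

\bibitem{BJP} D. Borthwick, C. Judge and P. A. Perry, \emph{Determinants of Laplacians and isopolar
metrics on surfaces of infinite area}, Duke Math. J. 118 (2003); arXiv:math/0111211.

\bibitem{BP} D. Borthwick and P. A. Perry, \emph{Inverse scattering results for manifolds
hyperbolic near infinity}, J. Geom. Anal. 21 (2011); arXiv:0906.0542.

\bibitem{BGO} T. Branson, P. Gilkey and B. {\O}rsted, \emph{Leading terms in the heat invariants},
Proc. Amer. Math. Soc. 109 (1990), 437--450.

\bibitem{BPY} R. Brooks, P. Perry and P. Yang, \emph{Isospectral sets of conformally equivalent
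metrics}, Duke Math. J. 58 (1989), 131--150.

\bibitem{CY} S.-Y. A. Chang and P. Yang, \emph{Isospectral conformal metrics on $3$-manifolds},
J. Amer. Math. Soc. 3 (1990), 117--145.

\bibitem{Chavel} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{Chen} X. X. Chen, \emph{Weak limits of Riemannian metrics in surfaces with integral
curvature bound}, Calc. Var. Partial Differential Equations 6 (1998); arXiv:math/0009243.

\bibitem{Gilkey} P. Gilkey, \emph{Leading terms in the asymptotics of the heat equation},
in Geometry of Random Motion, Contemp. Math. 73, Amer. Math. Soc., 1988.

\bibitem{Grigoryan} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds},
Amer. Math. Soc. and International Press, 2009.

\bibitem{Gursky} M. Gursky, \emph{Compactness of conformal metrics with integral bounds on
curvature}, Duke Math. J. 72 (1993), 339--367.

\bibitem{HZ} A. Hassell and S. Zelditch, \emph{Determinants of Laplacians in exterior domains},
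Internat. Math. Res. Notices (1999), no. 18, 971--1004.

\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), 1--23.

\bibitem{Matthiesen} H. Matthiesen, \emph{Regularity of conformal metrics with large first
eigenvalue}, arXiv:1511.05093.

\bibitem{MS} H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues of the Laplacian},
J. Differential Geom. 1 (1967), 43--69.

\bibitem{Melrose} R. Melrose, \emph{Isospectral sets of drumheads are compact in $C^\infty$},
MSRI preprint, 1983.

\bibitem{Mu1} W. M\"uller, \emph{Spectral theory for Riemannian manifolds with cusps and a related
trace formula}, Math. Nachr. 111 (1983), 197--288.

\bibitem{Mu2} W. M\"uller, \emph{Spectral geometry and scattering theory for certain complete
surfaces of finite volume}, Invent. Math. 109 (1992), 265--305.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Compact isospectral sets of surfaces},
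J. Funct. Anal. 80 (1988), 212--234.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations}, vols. I and III, Springer, 1996.

\bibitem{Trudinger} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications},
J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
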